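\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ed}{\epsilon_{\mathrm d}}

\begin{document}

\title[Dissipation anomaly in the full range]{The dissipation anomaly for a dyadic model in the full range of scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced viscous dyadic model with scaling parameter $c$. For all $0<c\le3$, including the Kolmogorov value $c=1$, the positive fixed point attracts every Leray--Hopf solution at an exponential rate independent of the viscosity. The dissipation anomaly follows in this range, and it fails for $c>3$. For $c<3$ the attraction holds in the Onsager-critical norm and the anomaly holds without time averaging, after a time that depends neither on the viscosity nor on the initial data. For a force on the first shell we find the optimal rate of convergence of the dissipation as $\nu\to0$. It is $\nu^{3/4}$ when $c=1$.
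\end{abstract}
\maketitle

\section{Introduction}

A viscous incompressible fluid in three dimensions, driven by a force $f$, obeys the Navier-Stokes equations
\[
\partial_tu+(u\cdot\nabla)u=-\nabla p+\nu\Delta u+f,\qquad \nabla\cdot u=0 .
\]
Kolmogorov's theory of turbulence rests on the hypothesis that the mean rate of viscous dissipation has a positive limit $\ed$ as $\nu\to0$. This is the dissipation anomaly. The theory goes on to predict the energy density $\ed^{2/3}\kappa^{-5/3}$ at wavenumbers $\kappa$ up to $(\ed/\nu^3)^{1/4}$ (see Frisch \cite{Fr}).

Shell models offer a setting in which such predictions can be proved. We consider the dyadic model of Desnyansky and Novikov \cite{DN} (see also Katz and Pavlovi\'c \cite{KP}),
\begin{equation}\label{model}
\frac{d}{dt}a_j+\nu2^{2j}a_j-2^{c(j-1)}a_{j-1}^2+2^{cj}a_ja_{j+1}=f_j,\qquad j=0,1,2,\dots,
\end{equation}
with $a_{-1}=0$. The parameter $c>0$ measures intermittency. Three-dimensional flows correspond to $c\in[1,5/2]$, and Kolmogorov's scaling to $c=1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the scalar product and norm of $l^2$, and $\|a\|_{H^1}^2=\sum2^{2j}a_j^2$. Throughout,
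\[
f\in l^2,\qquad f_0>0,\qquad f_j\ge0,\qquad 0<\nu\le 2^{-c/6}f_0^{1/2}.
\]
We call $f$ a \emph{single-mode force} if $f_j=0$ for $j>0$.

For the inviscid model with a single-mode force, Cheskidov, Friedlander, and Pavlovi\'c \cite{CFP1,CFP2} proved that the fixed point attracts nonnegative solutions in $l^2$, and that these solutions dissipate energy. The work closest to ours is that of Cheskidov and Friedlander \cite{CF} on the viscous model. For a single-mode force and $3/2<c\le5/2$, they proved that nonnegative solutions converge in $l^2$ to a fixed point $\alpha^\nu$, at an exponential rate proportional to $\nu$. They deduced the dissipation anomaly, with the limit $T\to\infty$ in the time average taken before $\nu\to0$. Their proof uses the monotonicity of the rescaled fixed point and does not reach $c=1$. Barbato, Bianchi, Flandoli, and Morandin \cite{BBFM} later obtained existence and uniqueness of the positive fixed point for all $c>0$. For a white-in-time force, Friedlander, Glatt-Holtz, and Vicol \cite{FGV} proved the anomaly when $1\le c<2$. See \cite{CDF} for a survey.

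A related question is how much regularity the cascade produces. For the unforced viscous model with nonnegative data, smoothness was proved by Barbato, Morandin, and Romito \cite{BMR} for $2<c\le5/2$, and by Zhang \cite{Z} up to $c=3$ when the data are smooth. For the inviscid model, bounds below Onsager's scaling $a_j\sim2^{-cj/3}$ are due to Barbato and Morandin \cite{BM} and to Cheskidov and Zaya \cite{CZ}, who conjectured that regularization continues up to that scaling.

Our results are as follows. The positive constants $C,\gamma,T_0$ depend only on $c$ and $f$. In Section 2 we show that monotonicity is in fact false for $c<3/2$, and we replace it by an identity valid for all $0<c\le3$. In Section 3 we prove that in this range every Leray--Hopf solution, of any sign, satisfies
\[
|a(t)-\alpha^\nu|\le e^{-\gamma t}|a(0)-\alpha^\nu|.
\]
In Section 4 we prove that for $0<c<3$, whatever the size of the data,
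\[
\sup_j2^{cj/3}|a_j(t)-\alpha^\nu_j|\le Ce^{-\gamma t},\qquad t\ge T_0 .
\]
The same holds for nonnegative inviscid solutions. In Section 5 we obtain the dissipation anomaly for $0<c\le3$ and show that it fails for $c>3$. For a single-mode force and $0<c<3$ it takes the form
\[
\bigl|\nu\|a(t)\|_{H^1}^2-\ed\bigr|\le C\bigl(\nu^\theta+e^{-\gamma t}\bigr),\qquad t\ge T_0,
\]
where the exponent
\begin{equation}\label{theta}
\theta=\frac3{6-2c}\quad\text{for } c\le\frac32,\qquad \theta=1\quad\text{for } c\ge\frac32
\end{equation}
is optimal. Section 6 gives the corresponding law for the energy density. We do not obtain the critical bound for $t<T_0$, and at the endpoint $c=3$ our estimate of the dissipation is integrated in time.

\section{The fixed point}

Let $0<c\le3$. Set $\lambda=2^{2c/3}$, $\beta=2-2c/3$, and $q=2^\beta=4/\lambda\ge1$. The substitution
\[
a_j(t)=2^{c/6}f_0^{1/2}\,2^{-cj/3}\,Y_j\bigl(2^{-c/6}f_0^{1/2}t\bigr)
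\]
turns \eqref{model} into
\begin{equation}\label{Y}
\lambda^{-j}\dot Y_j=F_j(Y):=\phi_j+Y_{j-1}^2-Y_jY_{j+1}-\mu_jY_j,\qquad Y_{-1}=0,
\end{equation}
where $\mu_j=\mu q^j$, $\mu=2^{c/6}f_0^{-1/2}\nu\in(0,1]$, and $\phi_j=2^{-cj/3}f_j/f_0$. Thus $\phi_0=1$, $\sum\lambda^j\phi_j^2<\infty$, and $\Phi:=\sum\phi_j<\infty$. We put
\[
\|Y\|^2=\sum_{j\ge0}\lambda^{-j}Y_j^2,\qquad D(Y)=\sum_{j\ge0}\mu_jY_j^2,\qquad \|Y\|_\infty=\sup_j|Y_j|.
\]
With $\epsilon_*=2^{c/6}f_0^{3/2}$ we have
\begin{equation}\label{dict}
|a|^2=2^{c/3}f_0\|Y\|^2,\qquad \nu\|a\|_{H^1}^2=\epsilon_*D(Y),\qquad (f,a)=\epsilon_*\sum\phi_jY_j .
\end{equation}
Statements about $Y$ refer to the rescaled time, which we again call $t$. Unless we say otherwise, constants depend only on $c$ and $f$.

A fixed point $A$ of \eqref{Y} solves
\begin{equation}\label{steady}
A_j(A_{j+1}+\mu_j)=\phi_j+A_{j-1}^2,\qquad j\ge0 .
\end{equation}
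We denote its energy flux by $P_j=A_j^2A_{j+1}$.

\begin{lemma}\label{l:fixed}
System \eqref{steady} has a positive solution with $\|A\|<\infty$. There is $\rho>0$ such that every such solution has the following properties.
\begin{enumerate}
\item[(a)] $A_j\le M:=2\Phi$, $D(A)=\sum\phi_jA_j$, and $\sum\lambda^j\mu_j^2A_j^2<\infty$.
\item[(b)] $A_0\ge\rho$. If $\mu_0+\dots+\mu_j\le\rho$, then $P_j\ge\rho$ and $A_{j+1}\ge\rho$.
\item[(c)] If $c<3$ and $L\ge1$, then $A_j\ge1/C(L)$ whenever $\mu_j\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncate \eqref{Y} by setting $Y_{N+1}=0$. The resulting flow preserves nonnegativity and satisfies $\frac12\frac d{dt}\|Y\|^2\le C\|Y\|-\mu\|Y\|^2$. The compact convex set $\{Y\ge0,\ \|Y\|\le C/\mu\}$ is therefore invariant, and by Brouwer's theorem it contains an equilibrium. A diagonal limit as $N\to\infty$ solves \eqref{steady}. It is positive by induction, since $\phi_0=1$.

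Multiplying \eqref{steady} by $A_j$ and summing, we get
\begin{equation}\label{flux}
P_j+\sum_{i\le j}\mu_iA_i^2=\sum_{i\le j}\phi_iA_i\le C\|A\| .
\end{equation}
Hence $D(A)<\infty$, so $A_j\to0$ and $D(A)=\sum\phi_jA_j$. Let $\bar A=A_j$ be the largest component. If $\mu_j\ge1$, then \eqref{flux} gives $\bar A^2\le\Phi\bar A$. If $\mu_j<1$, then \eqref{steady} at $j+1$ gives
\[
\bar A^4\le P_j(A_{j+2}+\mu_{j+1})\le\Phi\bar A(\bar A+4).
\]
In both cases $\bar A\le2\Phi$. The numbers $b_j=\lambda^{j/2}\mu_jA_j$ satisfy $b_j\le\lambda^{j/2}\phi_j+\frac12b_{j-1}$ for large $j$, by \eqref{steady} and $A_j\to0$. So they are square summable, and (a) is proved.

Next, $A_0=1/(A_1+\mu)\ge1/(M+1)$. Take $\rho=1/(2M^2(M+1))$. If $\sum_{i\le j}\mu_i\le\rho$, then \eqref{flux} gives $P_j\ge A_0-M^2\rho\ge M^2\rho$, which proves (b). If $q>1$, the number of $j$ with $\sum_{i\le j}\mu_i>\rho$ and $\mu_j\le L$ is at most $C(L)$. So (c) follows from (b) and $A_{j+1}\ge A_j^2/(M+\mu_{j+1})$.
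\end{proof}

We shall compare two sequences $Y$ and $U$ through $z=Y-U$. We have
\[
F_j(Y)-F_j(U)=2U_{j-1}z_{j-1}+z_{j-1}^2-U_jz_{j+1}-(U_{j+1}+\mu_j)z_j-z_jz_{j+1}.
\]
For any weights $w_j$, a shift of the index gives
\begin{equation}\label{alg}
\sum_jw_jz_j\bigl(F_j(Y)-F_j(U)\bigr)=-S_w,
\end{equation}
where
\begin{multline}\label{S}
S_w=\sum_j\Bigl\{\bigl[w_{j+1}U_{j+1}+(w_j-w_{j+1})Y_{j+1}+w_j\mu_j\bigr]z_j^2\\
-(2w_{j+1}-w_j)U_jz_jz_{j+1}\Bigr\},
\end{multline}
provided the monomials involved are absolutely summable. For $w\equiv1$ and $U=A$ we have $2S_w=Q(z)$, where
\[
Q(z)=2\sum_j\bigl[(A_{j+1}+\mu_j)z_j^2-A_jz_jz_{j+1}\bigr].
\]
The next lemma takes the place of monotonicity. It is a ground state representation, a classical device for Hardy inequalities (see, for example, \cite{FS}), and the point is that $A$ itself can serve as the ground state. For the inviscid fixed point, a sum of squares of this kind appears in \cite{CFP2}.

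\begin{lemma}\label{l:Q}
Let $D(z)<\infty$ and $v_j=z_j/A_j$. Then
\begin{equation}\label{ground}
Q(z)=\sum_jP_j(v_{j+1}-v_j)^2+\sum_j\Bigl(\mu_j+\frac{\phi_j}{A_j}\Bigr)z_j^2 .
\end{equation}
Consequently, for some $\gamma_0>0$,
\begin{equation}\label{hardy}
D(z)\le Q(z),\qquad z_j^2\le C(j+1)Q(z),\qquad 2\gamma_0\|z\|^2\le Q(z).
\end{equation}
\end{lemma}

\begin{proof}
On the right side of \eqref{ground}, the coefficient of $z_jz_{j+1}$ is $-2A_j$. The coefficient of $z_j^2$ is
\[
A_{j+1}+\mu_j+\frac{A_{j-1}^2+\phi_j}{A_j}=2(A_{j+1}+\mu_j),
\]
by \eqref{steady}. The expanded series converge absolutely, so \eqref{ground} and $D\le Q$ follow.

If $(j+1)\mu_j\ge\rho$, then $z_j^2\le(j+1)D(z)/\rho$. Otherwise Lemma~\ref{l:fixed}(b) gives $P_i\ge\rho$ for all $i\le j$. Since $\phi_0z_0^2/A_0\ge\rho v_0^2$, we obtain
\[
z_j^2\le M^2(j+1)\Bigl(v_0^2+\sum_{i<j}(v_{i+1}-v_i)^2\Bigr)\le M^2\rho^{-1}(j+1)Q(z).
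\]
Multiplying by $\lambda^{-j}$ and summing gives the last inequality.
\end{proof}

If $A'$ is a second fixed point as in Lemma~\ref{l:fixed}, then $Q(A'-A)=0$ by \eqref{alg}, so $A'=A$. We write $A=A^\mu$ when necessary, and $\alpha^\nu$ for the corresponding fixed point of \eqref{model}.

The weights $2^{-j}$ remove the cross terms in \eqref{S}. They come from the uniqueness proofs in \cite{BFM,BMR}.

\begin{lemma}\label{l:conv}
As $\mu\to0$, $A_j^\mu\to A_j^0$ for every $j$, where $A^0$ is the only bounded positive solution of \eqref{steady} with $\mu=0$. In particular, $\alpha^\nu$ converges in $l^2$ to a positive fixed point $\alpha^0$ of the inviscid model.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:fixed}, every subsequential limit solves the inviscid system and has its components in $[\rho,M]$. If $Y$ and $U$ are bounded positive inviscid fixed points, then \eqref{alg} with $w_j=2^{-j}$ gives $\sum2^{-j}(U_{j+1}+Y_{j+1})z_j^2=0$. Hence $Y=U$. Convergence in $l^2$ follows from $A_j\le M$.
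\end{proof}

For a single-mode force $A_j^0\equiv1$, and we can find the rate of convergence. It is governed by a competition between $\mu$ and an alternating correction $(-1/2)^N$ coming from the dissipative shell $N$. Alternating corrections of this kind also appear in Mailybaev's renormalization group study of the inviscid limit \cite{Ma}.

\begin{theorem}\label{t:rate}
Let $f$ be a single-mode force and let $\theta$ be given by \eqref{theta}. Then
\[
|A_0-1|\le C\mu^\theta,\qquad \limsup_{\mu\to0}\mu^{-\theta}|A_0-1|>0 .
\]
If $c<3$, then $|A_j-1|\le C\mu_j^\theta$ for all $j$. If $c<3/2$, then $A$ is not monotonic along a sequence $\mu\to0$.
\end{theorem}

\begin{proof}
In this proof we set $A_{-1}=1$, so that $A_{j-1}^2=A_j(A_{j+1}+\mu_j)$ for all $j\ge0$. Define
\[
d_j=\log\frac{A_{j-1}}{A_j},\qquad h_j=A_{j-1}-A_j,\qquad e_j=\frac{\mu_j}{q+2}-h_j,\qquad R_j=\frac{h_j^2}{A_j}.
\]
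The equation can be written in either of the forms
\begin{equation}\label{de}
2d_j+d_{j+1}=\log\Bigl(1+\frac{\mu_j}{A_{j+1}}\Bigr),\qquad 2e_j+e_{j+1}=R_j .
\end{equation}
Note that $\theta=1$ for $q\le2$, and $\theta=1/\beta$ for $q\ge2$.

\emph{Step 1: upper bounds.} If $A_j\ge1/C$ for $j\le N$, then the first equation in \eqref{de} gives
\begin{equation}\label{hbound}
|h_j|\le C|d_j|\le C\sum_{i=j}^{N-1}2^{j-i}\mu_i+C2^{j-N},\qquad 0\le j\le N .
\end{equation}
If $q=1$, we may take $N=[\rho/\mu]$, and then $|h_0|\le C\mu$.

If $q>1$, fix $L\ge1$ and let $N$ be the largest index with $\mu_N\le L$. Then $2^{j-N}$ is comparable to $\mu_j^{1/\beta}$. For $q\ne2$, \eqref{hbound} gives $|h_j|\le C\mu_j^\theta$. For $q=2$ it gives $R_j\le C(N-j+1)^24^{j-N}$, and so
\[
|e_j|\le\sum_{i=j}^{N-1}2^{j-i}R_i+2^{j-N}|e_N|\le C2^{j-N}.
\]
Again $|h_j|\le C\mu_j^\theta$. Summing over $j$, we get $|A_j-1|\le C\mu_j^\theta$ for $j\le N$. For $j>N$ this bound is trivial.

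\emph{Step 2: lower bound for $q\le2$.} The sequence $(A_{j+1}/A_0)_{j\ge0}$ is the fixed point with parameter $\mu'=q\mu/A_0$. Hence $d_1(\mu)=d_0(\mu')$. If $d_0(\mu)=o(\mu)$, then \eqref{de} gives $\log(1+\mu/A_1)=o(\mu)$, contrary to $A_1\le M$.

\emph{Step 3: lower bound for $q>2$.} Take $L=\frac43(q+2)(q-1)/q$ and $\mu=Lq^{-N}$. We claim that
\begin{equation}\label{claim}
\liminf_{N\to\infty}2^N|h_0|>0 .
\end{equation}
Suppose not. Then $2^Ne_0\to0$ along a subsequence. By \eqref{de},
\[
e_j=(-2)^je_0+\sum_{l=1}^j(-2)^{l-1}R_{j-l},
\]
and by Step 1, $|A_j-1|\le C2^{j-N}$ and $R_j\le C4^{j-N}$ for $j\le N$. Pass to a further subsequence along which $A_{N+i}\to B_i>0$ for every $i\le0$. We keep the letters $h_i,e_i,R_i$ for the limits of $h_{N+i},e_{N+i},R_{N+i}$. Put $s_i=\frac43q^i$ and $\sigma_i=s_i-s_{i-1}$, so that $\sigma_i=\mu_{N+i}/(q+2)$. By dominated convergence,
\[
h_i=\sigma_i-e_i,\qquad e_i=\sum_{l\ge1}(-2)^{l-1}R_{i-l},\qquad B_i=1-s_i+\sum_{n\le i}e_n .
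\]
If $h_i=O(r^i)$ as $i\to-\infty$ for some $r\ge2$, then $e_i=O(r^{2i})$, and hence $h_i=O(\min\{q,r^2\}^i)$. Starting from $r=2$, we reach $e_i=O(q^{2i})$ in finitely many steps. Therefore
\begin{equation}\label{ratio}
h_i\ge\tfrac74h_{i-1}>0
\end{equation}
for all sufficiently negative $i$. Note that \eqref{ratio} implies $B_i<B_{i-1}$ and $R_i\ge3R_{i-1}$.

Suppose that \eqref{ratio} holds at all indices below some $i\le-1$. For $n\le i$, the series for $e_n$ is then alternating with decreasing terms. Hence
\[
0\le e_n\le R_{n-1},\qquad h_n\le\sigma_n,\qquad B_n\ge1-s_n .
\]
Since $q>2$, we have $\sigma_{-2}\le\frac16$ and $s_{-2}\le\frac13$, so $h_{i-1}/B_{i-1}\le\frac14$. It follows that
\[
h_i\ge qh_{i-1}-R_{i-1}=h_{i-1}\bigl(q-h_{i-1}/B_{i-1}\bigr)\ge\tfrac74h_{i-1}.
\]
By induction, \eqref{ratio} holds for all $i\le-1$. Now
\[
\sum_{n\le0}e_n=\sum_{l\ge1}\frac{1-(-2)^l}{3}R_{-l}.
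\]
The coefficients $1,-1,3,-5,\dots$ alternate, and each is at most three times the preceding one in modulus. So the sum is at most
\[
R_{-1}\le\frac{\sigma_{-1}^2}{1-s_{-1}}\le\frac{1/9}{1/3}=\frac13 .
\]
Thus $B_0\le1-\frac43+\frac13=0$. This contradiction proves \eqref{claim}, and with it the lower bound.

Finally, for the same values of $\mu$, \eqref{de} gives $h_1=-2h_0+o(2^{-N})$ and $h_2=4h_0+o(2^{-N})$. By \eqref{claim}, $A_0-A_1$ and $A_1-A_2$ have opposite signs for large $N$.
\end{proof}

\section{The global attractor}

We continue to assume $0<c\le3$.

\begin{definition}
A solution of \eqref{model} is an $l^2$-valued function whose components are $C^1$ and satisfy \eqref{model}. A solution on $[0,\infty)$ is a \emph{Leray--Hopf solution} if it belongs to $L^2_{\mathrm{loc}}([0,\infty);H^1)$ and
\begin{equation}\label{ei}
|a(t)|^2+2\nu\int_s^t\|a\|_{H^1}^2\,d\tau\le|a(s)|^2+2\int_s^t(f,a)\,d\tau\qquad\text{for all }t\ge s
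\end{equation}
holds for $s=0$ and for almost every $s>0$. We call these times $s$ \emph{admissible}.
\end{definition}

By \cite[Theorems 4.1 and 4.2]{C}, a Leray--Hopf solution exists for all initial data in $l^2$, and every solution with nonnegative data is nonnegative and Leray--Hopf. So this class contains the solutions studied in \cite{CF}. We do not assume uniqueness. For data of arbitrary sign it is natural to require \eqref{ei}: when $c>2$, even the unforced model has nonzero steady states in $l^2$, which violate it \cite{Fi}.

\begin{lemma}\label{l:rel}
Let $Y$ solve \eqref{Y} on $[s,T]$, with $\int_s^TD(Y)\,d\tau<\infty$, and let it satisfy the energy inequality from time $s$. Let $U$ solve \eqref{Y} on $[s,T]$ with $K^2\phi$ in place of $\phi$, where $K\ge1$. Assume that $\|U\|_\infty$ is bounded and $\int_s^TD(U)\,d\tau<\infty$. If $w_j$ is constant for large $j$, then $z=Y-U$ satisfies
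\[
\frac12\sum_jw_j\lambda^{-j}z_j^2\Big|_s^t+\int_s^tS_w\,d\tau\le(1-K^2)\int_s^t\sum_jw_j\phi_jz_j\,d\tau,\qquad s\le t\le T,
\]
provided that this constant is nonnegative.
\end{lemma}

\begin{proof}
Both sides are linear in $w$. For finitely supported $w$ of any sign, equality holds by \eqref{alg}. So it suffices to treat $w\equiv1$. Write
\[
\tfrac12\|z\|^2=\tfrac12\|Y\|^2+\sum_j\lambda^{-j}\bigl(\tfrac12U_j^2-U_jY_j\bigr).
\]
Every cubic monomial in the derivative of the last sum contains a factor of $U$. Since $U$ is bounded and $\mu_j\ge\mu$, all the monomials in this derivative are absolutely summable and integrable in time. We may therefore differentiate term by term. At almost every time $Y\in l^2$, and so $\sum\phi_jY_j-D(Y)=\sum Y_jF_j(Y)$. Adding the energy inequality for $Y$, we obtain
\[
\tfrac12\|z\|^2\Big|_s^t\le\int_s^t\sum_jz_j\bigl(F_j(Y)-F_j(U)+(1-K^2)\phi_j\bigr)\,d\tau .
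\]
Now apply \eqref{alg} at almost every time.
\end{proof}

We use Gronwall's lemma in the following form. Let $k>0$, and suppose that $\psi(t)+k\int_s^t\psi\le\psi(s)$ for all admissible $s$ and all $t\ge s$. Then $\psi(t)\le e^{-k(t-s)}\psi(s)$ for the same $s$ and $t$. Indeed, $\Psi(t)=\psi(t)+k\int_s^t\psi$ satisfies $\Psi(r)\ge\Psi(t)$ for almost every $r\in(s,t)$, whence
\[
\psi(t)=\Psi(t)-k\int_s^te^{-k(t-r)}\Psi(r)\,dr\le e^{-k(t-s)}\Psi(t)\le e^{-k(t-s)}\psi(s).
\]

\begin{theorem}\label{t:attr}
Let $0<c\le3$. There are $\gamma,C,T_1>0$, depending only on $c$ and $f$, such that every Leray--Hopf solution satisfies
\begin{align}
|a(t)-\alpha^\nu|&\le e^{-\gamma t}|a(0)-\alpha^\nu|, &&t\ge0,\label{decay}\\
|a(t)-\alpha^\nu|&\le Ce^{-\gamma t}, &&t\ge T_1.\label{universal}
\end{align}
In particular, the global attractor is the single point $\alpha^\nu$.
\end{theorem}

\begin{proof}
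Let $y=Y-A$. Lemma~\ref{l:rel} with $U=A$ and $w\equiv1$ gives
\begin{equation}\label{relen}
\|y(t)\|^2+\int_s^tQ(y)\,d\tau\le\|y(s)\|^2
\end{equation}
for admissible $s$. By \eqref{hardy}, $\|y(t)\|\le e^{-\gamma_0(t-s)}\|y(s)\|$. This proves \eqref{decay} with $\gamma=2^{-c/6}f_0^{1/2}\gamma_0$.

To remove the dependence on the data, we compare $Y$ with the fixed point of a larger force. For $K\ge1$, the sequence $U=KA^{\mu/K}$ is a steady state for the force $K^2\phi$, and $\|U\|\le CK$. Lemma~\ref{l:Q} with parameter $\mu/K$ shows that $S_w\ge\gamma_0K\|z\|^2$ for $w\equiv1$. Also,
\[
2K^2\Bigl|\sum\phi_jz_j\Bigr|\le\gamma_0K\|z\|^2+CK^3.
\]
We apply Lemma~\ref{l:rel}, and then Gronwall's lemma with $\psi=\|z\|^2-CK^2/\gamma_0$. This yields
\[
\|Y(t)\|\le e^{-\gamma_0K(t-s)/2}\|Y(s)\|+C_0K
\]
with $C_0$ independent of $K$. Hence, if $\|Y(s)\|\le4C_0K$ at an admissible time $s$, then $\|Y\|\le2C_0K$ at some admissible time before $s+4/(\gamma_0K)$. Use this for $K=2^n,2^{n-1},\dots,1$, where $n$ is large. We find an admissible $s\le8/\gamma_0$ with $\|Y(s)\|\le2C_0$, and \eqref{universal} follows.
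\end{proof}

\section{Attraction in the critical norm}

In this section $0<c<3$. A bound on $\|Y-A\|$ says little about shells near the dissipative scale when $\nu$ is small. To control them, we approximate $Y$ by strong solutions whose time derivatives are small in a weighted norm. Zhang \cite{Z} used the time derivative with the weights $2^{-j}$ to prove regularity of nonnegative solutions. We use weights whose ratio is close to one, and Lemma~\ref{l:Q} controls the resulting cross terms.

Let $J$ be the first index with $\mu_J\ge4M$. Then $\sum_{j\le J+1}\mu_j\le C$. By Lemma~\ref{l:fixed}(c) there is a constant $m\in(0,1]$ such that $A_j\ge m$ for $0\le j\le J+1$. In particular, $A_{j+1}+\mu_j\ge m$ for all $j$. Fix $\omega$ with $\max\{1/2,1/\lambda\}<\omega<1$, and set
\[
w_j=\omega^{\min\{j,J\}},\qquad [z]_r^2=\sum_jw_j\lambda^{rj}z_j^2,\qquad r=-1,0,1 .
\]

\begin{lemma}\label{l:coerc}
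There are constants $b>0$ and $\eta\in(0,m/2]$ with the following property. If $\|U-A\|_\infty\le\eta$, $Y_j\ge0$ for $1\le j\le J$, and $z=Y-U$ has $D(z)<\infty$, then $2S_w\ge b[z]_0^2$.
\end{lemma}

\begin{proof}
Let $\zeta_j=w_j^{1/2}|z_j|$ and $\vartheta=(2\omega-1)\omega^{-1/2}$. Then $0<\vartheta<\omega$, because
\[
\omega^{1/2}(\omega-\vartheta)=(1-\omega^{1/2})(1+\omega^{1/2}-\omega).
\]
In \eqref{S} we drop the nonnegative terms containing $Y_{j+1}$ and replace $U$ by $A$. This gives
\[
S_w\ge\sum_j(\omega A_{j+1}+\mu_j-2\eta)\zeta_j^2-\vartheta\sum_jA_j\zeta_j\zeta_{j+1}-\sum_{j\ge J}A_j\zeta_j\zeta_{j+1}.
\]
The inequality $Q(\zeta)\ge D(\zeta)$ says that $\sum A_j\zeta_j\zeta_{j+1}\le\sum(A_{j+1}+\mu_j/2)\zeta_j^2$. The sum over $j\ge J$ is at most $M\sum_{j\ge J}\zeta_j^2\le D(\zeta)/4$. Therefore
\[
S_w\ge\sum_j\bigl((\omega-\vartheta)A_{j+1}+\mu_j/4-2\eta\bigr)\zeta_j^2 .
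\]
Take $b=m\min\{\omega-\vartheta,1/4\}$ and $\eta=b/4$.
\end{proof}

\begin{lemma}\label{l:ell}
If $D(U)<\infty$ and $\|U-A\|_\infty\le\eta$, then
\[
\|U-A\|_\infty+D(U-A)^{1/2}\le C_1[F(U)]_1 .
\]
\end{lemma}

\begin{proof}
Let $u=U-A$ and $g=F(U)$. Since $w_j\ge\omega^j$ and $\omega\lambda>1$, we have $\sum(j+1)^{1/2}|g_j|\le C[g]_1$. By \eqref{alg} and \eqref{hardy},
\[
Q(u)=-2\sum u_jg_j\le CQ(u)^{1/2}[g]_1 .
\]
Hence
\begin{equation}\label{ell1}
D(u)^{1/2}\le C[g]_1,\qquad |u_j|\le C(j+1)^{1/2}[g]_1 .
\end{equation}
In particular, $|u_j|\le C[g]_1$ for $j\ge J$.

For $0\le j\le J+1$ we have $m/2\le U_j\le M+1$. Put $x_j=\log(U_j/A_j)$ for these $j$, and $x_{-1}=0$. For $0\le j\le J$, the quantities $\phi_j+U_{j-1}^2$ and $U_j(U_{j+1}+\mu_j)$ are at least $m^2/4$ and differ by $g_j$. Take their logarithms and subtract the corresponding identity for $A$. We obtain
\[
|2x_{j-1}-x_j-x_{j+1}|\le r_j:=C\bigl(|g_j|+\mu_j|u_{j+1}|+\phi_j|u_{j-1}|\bigr).
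\]
By \eqref{ell1}, the bound $\sum_{j\le J}\mu_j\le C$, and the exponential decay of $\phi_j$, we have $\sum_{j\le J}r_j\le C[g]_1$. The differences $\Delta_j=|x_j-x_{j-1}|$ satisfy $2\Delta_j\le\Delta_{j+1}+r_j$. Summing over $0\le j\le J$ gives
\[
\sum_{j\le J}\Delta_j\le\Delta_{J+1}+C[g]_1\le C[g]_1 .
\]
This bounds $x_j$, and hence $u_j$, for $j\le J$.
\end{proof}

Let $X\subset l^\infty$ be the space with norm $\|U\|_X^2=\sum\lambda^jq^{2j}U_j^2$. It corresponds to $H^2$ in the original variables, and $A\in X$ by Lemma~\ref{l:fixed}(a).

\begin{lemma}\label{l:strong}
Let $U(s)\in X$ satisfy $\|U(s)-A\|_\infty\le\eta$ and $C_1[F(U(s))]_1\le\eta/2$. Then \eqref{Y} has a solution $U\in C([s,\infty);X)$ with this initial value, and for all $t\ge s$,
\[
[F(U(t))]_1\le[F(U(s))]_1,\qquad \|U(t)-A\|_\infty\le\eta/2 .
\]
\end{lemma}

\begin{proof}
The equation for $u=U-A$ is $\dot u_j=-\mu4^ju_j+\lambda^jG_j(u)$, where
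\[
G_j(u)=2A_{j-1}u_{j-1}+u_{j-1}^2-A_ju_{j+1}-A_{j+1}u_j-u_ju_{j+1}.
\]
The map $G$ is Lipschitz on bounded subsets of $X$, and $\|G(u)\|_X\le C(1+\|u\|_\infty)\|u\|_X$. Moreover, $\lambda^je^{-\mu4^jt}\le C(\mu t)^{-c/3}$, which is integrable near $t=0$. Duhamel's formula and the contraction principle give a local solution, continuous in $X$. By Gronwall's lemma with an integrable kernel, it continues as long as $\|u\|_\infty$ stays bounded. This solution satisfies the energy equality. It is $C^1$ in the norm $[\cdot]_{-1}$, with $[\dot U]_{-1}=[F(U)]_1$.

By Lemma~\ref{l:ell}, $\|u(s)\|_\infty\le\eta/2$. Consider an interval $[s,T]$ on which $\|u\|_\infty\le\eta$. There $U_j>0$ for $j\le J$. Lemmas~\ref{l:rel} and~\ref{l:coerc} with $Y=U(\cdot+h)$ give
\[
[U(t+h)-U(t)]_{-1}\le[U(s+h)-U(s)]_{-1},\qquad s\le t\le T-h .
\]
Divide by $h$ and let $h\to0$. We get $[F(U(t))]_1\le[F(U(s))]_1$ on $[s,T]$, and then $\|u\|_\infty\le\eta/2$ on $[s,T]$ by Lemma~\ref{l:ell}. By continuity, the solution is global and both bounds persist.
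\end{proof}

The sign condition in Lemma~\ref{l:coerc} is eventually satisfied by every Leray--Hopf solution.

\begin{lemma}\label{l:pos}
There is $\delta_0>0$ such that, if $Y$ is a Leray--Hopf solution, $s$ is admissible, and $\|Y(s)-A\|\le\delta_0$, then $Y_j(t)>0$ for $1\le j\le J$ and $t\ge s+1$.
\end{lemma}

\begin{proof}
Let $\delta_0\le1$ and $0\le j<J$. The energy balance of the shells $0,\dots,j$ reads
\[
\int_s^{s+1}Y_j^2Y_{j+1}\,d\tau=\int_s^{s+1}\sum_{i\le j}\bigl(\phi_iY_i-\mu_iY_i^2\bigr)\,d\tau-\frac12\sum_{i\le j}\lambda^{-i}Y_i^2\Big|_s^{s+1}.
\]
By \eqref{relen}, $\|Y-A\|\le\delta_0$ on $[s,s+1]$ and $\int_s^{s+1}D(Y-A)\,d\tau\le\delta_0^2$. Since $\|A\|+D(A)\le C$, the right side differs by at most $C\delta_0$ from its value at $A$, which is $P_j\ge m^3$. So for small $\delta_0$, $Y_{j+1}$ is positive at some time in $[s,s+1]$. It then stays positive, because $\dot Y_{j+1}\ge-\lambda^{j+1}(Y_{j+2}+\mu_{j+1})Y_{j+1}$.
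\end{proof}

\begin{theorem}\label{t:crit}
Let $0<c<3$. There are $C,T_0>0$, depending only on $c$ and $f$, such that every Leray--Hopf solution satisfies
\[
\sup_j2^{cj/3}|a_j(t)-\alpha_j^\nu|+\nu^{1/2}\|a(t)-\alpha^\nu\|_{H^1}\le Ce^{-\gamma t},\qquad t\ge T_0 .
\]
\end{theorem}

\begin{proof}
Let $t_0$ be an admissible time such that $Y_j(t)\ge0$ for $1\le j\le J$ and $t\ge t_0$. Assume that $\delta=\|Y(t_0)-A\|$ is smaller than a constant fixed below. We construct admissible times $t_n$ and solutions $U^n$ on $[t_n,\infty)$, given by Lemma~\ref{l:strong}, such that
\begin{equation}\label{ind}
[Y(t_n)-U^n(t_n)]_{-1}\le8^{-n}\delta,\qquad [F(U^n(t_n))]_1\le2C_2(1-2^{-n})\delta .
\end{equation}
We start with $U^0=A$.

Given $U^n$, let $z=Y-U^n$. Lemmas~\ref{l:rel} and~\ref{l:coerc} give
\begin{equation}\label{zn}
[z(t)]_{-1}^2+b\int_{t_n}^t[z]_0^2\,d\tau\le64^{-n}\delta^2,\qquad t\ge t_n .
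\end{equation}
So there is an admissible time $t_{n+1}\in(t_n,\,t_n+128\,b^{-1}\lambda^{-n})$ at which
\[
[z]_0\le8^{-n-1}\lambda^{n/2}\delta .
\]
We now work at the time $t_{n+1}$. Let $z'_j=z_j$ for $j\le n$ and $z'_j=0$ for $j>n$, and define $U^{n+1}=U^n+z'\in X$. Then
\[
[Y-U^{n+1}]_{-1}\le\lambda^{-n/2}[z]_0\le8^{-n-1}\delta,\qquad \|z'\|_\infty\le\omega^{-n/2}[z]_0\le\delta .
\]
If $\delta\le\eta/2$, it follows that $\|U^{n+1}-A\|_\infty\le\eta$. Since $\mu_j\le q^j$, we have
\[
|F_j(U^{n+1})-F_j(U^n)|\le Cq^j\bigl(|z'_{j-1}|+|z'_j|+|z'_{j+1}|\bigr),
\]
and the right side vanishes for $j>n+1$. Using $\lambda q=4$, we obtain
\[
[F(U^{n+1})-F(U^n)]_1\le C\lambda^{n/2}q^n[z]_0\le C_22^{-n}\delta ,
\]
which defines the constant $C_2$. By Lemma~\ref{l:strong}, $[F(U^n(t_{n+1}))]_1\le[F(U^n(t_n))]_1$. Hence \eqref{ind} holds for $n+1$. If $2C_1C_2\delta\le\eta/2$, then Lemma~\ref{l:strong} extends $U^{n+1}$ to $[t_{n+1},\infty)$. This completes the induction.

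All the $t_n$ are smaller than $t_0+T_2$, where $T_2=128\,b^{-1}\sum_{n\ge0}\lambda^{-n}$. Let $t\ge t_0+T_2$. By \eqref{zn}, $U^n_j(t)\to Y_j(t)$ for each $j$. Lemmas~\ref{l:ell} and~\ref{l:strong}, together with Fatou's lemma, give
\[
\|Y(t)-A\|_\infty+D(Y(t)-A)^{1/2}\le2C_1C_2\delta .
\]

Finally, given $t$, choose an admissible $t_0\in(t-T_2-1,\,t-T_2)$. If $t$ exceeds a constant, then \eqref{universal} gives $\delta\le Ce^{-\gamma_0t}$, so $\delta$ is as small as required. The sign condition at $t_0$ holds by \eqref{universal} and Lemma~\ref{l:pos}. Returning to the original variables proves the theorem.
\end{proof}

Because the constants do not depend on $\nu$, the estimate passes to the inviscid model.

\begin{corollary}
Let $0<c<3$. Every solution $a^0$ of \eqref{model} with $\nu=0$ and nonnegative initial data satisfies
\[
\sup_j2^{cj/3}|a^0_j(t)-\alpha_j^0|\le Ce^{-\gamma t},\qquad t\ge T_0 .
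\]
\end{corollary}

\begin{proof}
Viscous solutions with the same data are nonnegative and bounded in $l^2$ uniformly in $\nu$, so each component is equicontinuous. A subsequence converges componentwise to an inviscid solution. It satisfies the estimate by Theorem~\ref{t:crit} and Lemma~\ref{l:conv}. It remains to prove uniqueness, for which we follow the method of \cite{BM,ABCFP}. The constants below may depend on the data and on $T$.

Let $Y$ be an inviscid solution on $[0,T]$ with nonnegative data. It stays nonnegative. The energy balance of the shells $0,\dots,j$ then bounds $\|Y(t)\|$ and $\int_0^TY_j^2Y_{j+1}\,dt$ uniformly in $j$. Put $I_j=\int_0^TY_j^2\,dt$. Integrating \eqref{Y} and using the Cauchy--Schwarz inequality twice, we get
\[
I_{j-1}\le\lambda^{-j}Y_j(T)+\int_0^TY_jY_{j+1}\,dt\le C+CI_{j+1}^{1/4}.
\]
Since $I_j\le C\lambda^j$, iteration shows that $I_j$ is bounded. Let $U$ be a second solution with the same data. Use \eqref{alg} with the weights $2^{-j}$ for $j\le N$ and $0$ for $j>N$. This gives
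\[
\frac12\sum_{j\le N}(2\lambda)^{-j}z_j(t)^2\le2^{-N}\int_0^TU_N|z_Nz_{N+1}|\,d\tau\le C2^{-N}\lambda^{N/2}.
\]
The right side tends to zero as $N\to\infty$, since $\lambda<4$.
\end{proof}

\section{Dissipation anomaly}

Define
\[
\epsilon_\nu=\nu\|\alpha^\nu\|_{H^1}^2,\qquad \ed=(f,\alpha^0)>0 .
\]
Thus $\ed$ is the power absorbed by the inviscid fixed point, all of which it dissipates anomalously.

\begin{theorem}\label{t:anom}
Let $0<c\le3$. Then $\epsilon_\nu\to\ed$ as $\nu\to0$, and every Leray--Hopf solution satisfies
\begin{equation}\label{L1}
\int_0^\infty\bigl|\nu\|a(t)\|_{H^1}^2-\epsilon_\nu\bigr|\,dt\le C\bigl(1+|a(0)|^2\bigr).
\end{equation}
If $c<3$, then also
\begin{equation}\label{pointwise}
\bigl|\nu\|a(t)\|_{H^1}^2-\epsilon_\nu\bigr|\le Ce^{-\gamma t},\qquad t\ge T_0 .
\end{equation}
For a single-mode force, $\ed=2^{c/6}f_0^{3/2}$ and
\begin{equation}\label{sharp}
|\epsilon_\nu-\ed|\le C\nu^\theta,\qquad \limsup_{\nu\to0}\nu^{-\theta}|\epsilon_\nu-\ed|>0 .
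\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{l:fixed}(a), $\epsilon_\nu=(f,\alpha^\nu)$, and this tends to $\ed$ by Lemma~\ref{l:conv}. For a single-mode force $\epsilon_\nu=\epsilon_*A_0$, so \eqref{sharp} follows from Theorem~\ref{t:rate}.

Let $y=Y-A$. Since $D(A)\le\Phi M$, we have
\[
|D(Y)-D(A)|\le D(y)+CD(y)^{1/2}.
\]
Together with Theorem~\ref{t:crit} and \eqref{dict}, this proves \eqref{pointwise}. By \eqref{relen} and \eqref{decay},
\[
\int_s^\infty D(y)\,d\tau\le e^{-2\gamma_0s}\|y(0)\|^2
\]
for admissible $s$, and by continuity for all $s\ge0$. Applying the Cauchy--Schwarz inequality on each interval $[n,n+1]$ and summing gives \eqref{L1}.
\end{proof}

By \eqref{L1}, for any family of Leray--Hopf solutions $a^\nu$ with bounded initial energy,
\[
\frac1T\int_0^T\nu\|a^\nu(t)\|_{H^1}^2\,dt\to\ed
\]
as $\nu\to0$ and $T\to\infty$, in either order or simultaneously.

The range $c\le3$ cannot be enlarged. Let $c>3$, so that $q<1$, and take a single-mode force. The construction in Lemma~\ref{l:fixed} still gives a positive fixed point with $\|A\|<\infty$, and it is a Leray--Hopf solution by \eqref{flux}. From \eqref{steady} and \eqref{flux} we get
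\[
A_j^4\le A_0(A_{j+2}+1).
\]
Since $A_j$ grows at most exponentially, it is bounded. The same inequality then gives $\sup_jA_j\le2$. Hence $D(A)\le4\mu/(1-q)$, and the viscous dissipation of this solution tends to zero with $\nu$. This agrees with \cite{BBFM}, where the fixed point for $c>3$ is shown to dissipate anomalously at positive viscosity when the force is large.

\section{Dissipation length scale}

Let $0<c<3$ and take a single-mode force. At the wavenumber $\kappa=2^j$, the energy density is $\mathcal E(\kappa,t)=a_j(t)^2/\kappa$. Define the dissipation wavenumber by
\[
\kappa_d=\mu^{-1/\beta}\sim\Bigl(\frac{\ed}{\nu^3}\Bigr)^{\frac1{6-2c}},
\]
so that $\mu_j=(\kappa/\kappa_d)^\beta$. Theorems~\ref{t:rate} and~\ref{t:crit} show that for every Leray--Hopf solution, all $t\ge T_0$, and all $\kappa\le\kappa_d$,
\[
\mathcal E(\kappa,t)=2^{2c/9}\ed^{2/3}\kappa^{-2c/3-1}\Bigl(1+O\bigl(e^{-\gamma t}+(\kappa/\kappa_d)^{\min\{1,\beta\}}\bigr)\Bigr).
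\]
The implied constant depends only on $c$ and $f_0$. So the time needed to establish the power law across the whole inertial range does not grow with the Reynolds number. The law ends near $\kappa_d$, because \eqref{pointwise} gives $D(Y)\le C$, and hence $Y_j^2\le C(\kappa_d/\kappa)^\beta$, for $t\ge T_0$.

For $c=1$ we obtain Kolmogorov's laws, with error terms, for every Leray--Hopf solution and $t\ge T_0$:
\begin{gather*}
\mathcal E(\kappa,t)=2^{2/9}\ed^{2/3}\kappa^{-5/3}\bigl(1+O(e^{-\gamma t}+\kappa/\kappa_d)\bigr),\qquad \kappa\le\kappa_d\sim\Bigl(\frac{\ed}{\nu^3}\Bigr)^{1/4},\\
\nu\|a(t)\|_{H^1}^2=\ed+O\bigl(e^{-\gamma t}+\nu^{3/4}\bigr).
\end{gather*}

\end{document}
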